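\documentclass[prd,preprint,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Exact flavor constraints on the seesaw model with three heavy neutrinos\\ and signatures at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the type-I seesaw model with three heavy neutrinos and eliminate the Casas-Ibarra matrix and the Majorana phases analytically. Four inequalities are necessary and sufficient for the mixings of a heavy neutrino with $e$, $\mu$ and $\tau$ to be compatible with oscillation data. They hold for any mass spectrum, from the seesaw floor up to collider-size mixing, and they give the exact range of the Yukawa coupling for every flavor composition. Large couplings are possible only in a convex part of the flavor triangle, so far mapped by numerical scans. We derive its largest flavor fractions and its edges, and show that it is never the whole triangle. For degenerate heavy neutrinos we then find when radiative lepton flavor violation bounds the Yukawa norm for all phases, together with the best such bound. We also obtain an inequality between the electron fraction and neutrinoless double beta decay, and the smallest tri-lepton rate at the LHC for a given Yukawa norm.
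\end{abstract}

\maketitle

\section{Introduction}

Heavy neutrinos near the electroweak scale can explain the light neutrino masses and still have Yukawa couplings large enough for the Large Hadron Collider (LHC). Such couplings affect the stability of the electroweak vacuum, lepton flavor violating (LFV) decays and precision observables. Most of these probes depend on how the coupling is shared among the three lepton flavors. That in turn depends on two unknown Majorana phases and on an unknown complex orthogonal matrix $R$~\cite{CI}.

Bambhaniya, Khan, Konar and Mondal~\cite{BKKM} studied three degenerate heavy neutrinos with quasi-degenerate light ones, using a one-parameter ansatz for $R$. They bounded $\Tr[Y_\nu^\dag Y_\nu]$ by vacuum metastability and by $\mu\to e\gamma$, and simulated the tri-lepton signal at one choice of phases. They also found numerically that the $\mu\to e\gamma$ bound disappears for special phases.

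Later work removed the ansatz. In the limit of approximate lepton number conservation~\cite{KS}, the mixing with one flavor is fixed by the other two and by the light mass matrix~\cite{FM}. Global fits use this relation~\cite{Blennow}. The allowed flavor ratios have been mapped by scanning the unknown parameters~\cite{GAMBIT,Krasnov,DGKW,GKP}, and Ref.~\cite{DGKW} gives explicit formulas for the ratios in terms of those parameters. Lower limits on the mixing are derived in Refs.~\cite{Drewes,Krasnov}, and inequalities that test the number of singlets in Ref.~\cite{Mult}. To our knowledge the allowed region itself has not been determined analytically for three heavy neutrinos and general light masses.

In this paper we determine it. Our main result is a necessary and sufficient condition on the three flavor mixings of a heavy neutrino. It needs no ansatz for $R$, no mass degeneracy and no large-mixing limit. From it we obtain bounds that hold for all $R$ and all Majorana phases. The work is analytic, with no scan, fit or detector simulation. For flavor compositions inside the allowed region we do not lower the existing numerical limits from metastability or from global fits.

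The paper is arranged as follows. Sec.~\ref{sec:model} defines the model and Sec.~\ref{sec:osc} derives the oscillation bound. The metastability and LFV bounds follow in Secs.~\ref{sec:meta} and \ref{sec:lfv}. Sec.~\ref{sec:bb} treats neutrinoless double beta decay, Sec.~\ref{sec:lhc} treats the LHC signal, and Sec.~\ref{sec:concl} concludes.

\section{The model}\label{sec:model}

Three singlets $N_R$ are added to the Standard Model through
\begin{equation}
\mathcal L_{ext}=-\tilde\phi^\dag\overline N_RY_\nu l_L-\tfrac12\overline N_RMN_R^c+\text{H.c.},\qquad M=\mathrm{diag}(M_1,M_2,M_3).
\end{equation}
Let $m=\mathrm{diag}(m_1,m_2,m_3)$ be the light masses, $m_0$ the smallest of them, and $\Sigma=m_1+m_2+m_3$. We take $m_0>0$ and comment on $m_0=0$ below. Let $U$ be the light mixing matrix, with columns $u_i$. The Majorana phases multiply $u_1$ and $u_2$, and we use the measured fact that no $U_{\alpha i}$ vanishes. At leading order in the seesaw expansion, the Yukawa matrix and the light-heavy mixing are~\cite{CI}
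\begin{equation}\label{eq:CI}
Y_\nu=\frac{\sqrt2}{v}\sqrt M\,R\,\sqrt m\,U^\dag,\qquad V=U\sqrt m\,R^\dag M^{-1/2},\qquad RR^T=1,
\end{equation}
with $v=246$ GeV. Throughout, the $m_i$, the mixing angles and the Dirac phase $\delta$ are held fixed, while $R$ and the Majorana phases are free. One-loop corrections preserve the form of $V$, with each $M_j$ replaced by an effective mass~\cite{LMP,GKP}. They therefore leave the region $\cF$ defined below unchanged.

Mixings summed over the heavy states are described by
\begin{equation}
H=VMV^\dag=U\sqrt m\,R^\dag R\,\sqrt m\,U^\dag .
\end{equation}
For a common heavy mass $M_R$ we write $S=VV^\dag=H/M_R$, so that $Y_\nu^\dag Y_\nu=2M_R^2S/v^2$.

The positive matrix $R^\dag R$ has unit determinant and obeys $(R^\dag R)^*=(R^\dag R)^{-1}$. Hence, if $n$ is a unit eigenvector with eigenvalue $e^{2\omega}>1$, then $\bar n$ is one with eigenvalue $e^{-2\omega}$. Their orthogonality means $n^Tn=0$. The third eigenvector is a real unit vector $\kappa$ with eigenvalue one. Thus
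\begin{equation}\label{eq:RR}
R^\dag R=e^{2\omega}nn^\dag+e^{-2\omega}\bar n\bar n^\dag+\kappa\kappa^T,\qquad n^Tn=0,\qquad 2|n_i|^2+\kappa_i^2=1 ,
\end{equation}
which also covers $R^\dag R=1$ at $\omega=0$. Every $\omega\ge0$ and every null unit vector $n$ occur, because the positive square root of Eq.~\ref{eq:RR} is an orthogonal matrix. This is the known description of $R$ by one imaginary angle~\cite{PPY,DGKW}. The ansatz of Ref.~\cite{BKKM} is the special case $|n_i|^2=1/3$.

Separating $(e^{2\omega}-1)nn^\dag$ in Eq.~\ref{eq:RR} leaves a matrix between $0$ and $1$. Therefore
\begin{gather}
H=\xi\xi^\dag+\Delta,\qquad \xi=\sqrt{e^{2\omega}-1}\;U\sqrt m\,n,\qquad \Delta\ge0,\qquad \Tr\,\Delta\le\Sigma,\label{eq:split}\\
\Tr\,H=\Sigma+(\cosh2\omega-1)(\Sigma-\kappa^Tm\,\kappa).\label{eq:trH}
\end{gather}

For numerical examples we use $s_{12}^2=0.31$, $s_{13}^2=0.022$, $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$, and $2.5\times10^{-3}$ eV$^2$ for the largest splitting. This gives $|U_{ei}|^2=(0.675,0.303,0.022)$. Our reference point has in addition $s_{23}^2=1/2$ and $\delta=-\pi/2$, where $|U_{\mu i}|^2=|U_{\tau i}|^2=(0.163,0.348,0.489)$. Normal and inverted ordering are abbreviated NO and IO.

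\section{Oscillation bound}\label{sec:osc}

We introduce four Hermitian matrices that do not depend on the Majorana phases,
\begin{equation}
Q_0=-\sum_k\frac{u_ku_k^\dag}{m_k},\qquad Q_i=\frac{u_iu_i^\dag}{m_i}-\sum_{k\ne i}\frac{u_ku_k^\dag}{m_k}\quad(i=1,2,3).
\end{equation}
By inspection,
\begin{equation}\label{eq:pair}
Q_a+Q_b\le0\qquad\text{for all }a\ne b\text{ in }\{0,1,2,3\}.
\end{equation}
For $w=(w_e,w_\mu,w_\tau)$ with non-negative entries, let $T(w)$ be the torus of complex vectors $\theta$ with $|\theta_\alpha|^2=w_\alpha$. Define
\begin{equation}\label{eq:g}
g_a(w)=\min_{\theta\in T(w)}\theta^\dag Q_a\theta .
\end{equation}
These functions are continuous and homogeneous of degree one. Minimizing over the phase of $\theta_e$ leaves a single angle. With $Q=Q_a$,
\begin{equation}
g_a=\sum_\alpha Q_{\alpha\alpha}w_\alpha+2\min_\varphi\Big[\sqrt{w_\mu w_\tau}\,\mathrm{Re}\big(Q_{\mu\tau}e^{i\varphi}\big)-\sqrt{w_e}\,\big|Q_{e\mu}\sqrt{w_\mu}+Q_{e\tau}\sqrt{w_\tau}\,e^{i\varphi}\big|\Big].
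\end{equation}

\subsection{One heavy neutrino}

\noindent\textbf{Result 1.} \textit{Fix the heavy masses and an index $j$. There exist $R$ and Majorana phases with $|V_{\alpha j}|^2=w_\alpha$ for $\alpha=e,\mu,\tau$ if and only if}
\begin{equation}\label{eq:main}
g_0(w)\le-\frac1{M_j}\qquad\textit{and}\qquad g_i(w)\le\frac1{M_j}\quad(i=1,2,3).
\end{equation}
\textit{The set of such $w$ is convex.}

\medskip
The derivation has three steps.

\textit{(i) Eliminating $R$ and the Majorana phases.} The $j$-th column of $V$ is $\theta=U\sqrt{m/M_j}\,r$, where $r$ is a column of $R^\dag$ and $r^Tr=1$. Put $x_i=|u_i^\dag\theta|^2/m_i$, so that $|r_i|^2=M_jx_i$. The relation $\sum_ir_i^2=1$ says that $x_1,x_2,x_3$ and $1/M_j$ are the sides of a closed, possibly degenerate, quadrilateral. Such a quadrilateral exists exactly when no side exceeds the sum of the others, that is, when
\begin{equation}\label{eq:quad}
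\theta^\dag Q_0\theta\le-1/M_j,\qquad \theta^\dag Q_i\theta\le1/M_j\quad(i=1,2,3).
\end{equation}
So Eq.~\ref{eq:main} is necessary. A related quadrilateral, for one flavor and three heavy states, appears in Ref.~\cite{Krasnov}.

Conversely, let $\theta$ obey Eq.~\ref{eq:quad}. Closing the quadrilateral gives a vector $r$ with $|r_i|^2=M_jx_i$ and $r^Tr=1$. The bilinear form is non-degenerate on the orthogonal complement of $r$, so $r$ can be completed to a complex orthogonal matrix. The components of $U\sqrt{m/M_j}\,r$ and of $\theta$ along each $u_i$ have equal moduli. The two Majorana phases can then be chosen so that the two vectors agree up to an overall phase.

\textit{(ii) Eliminating the phases of $\theta$.} Eq.~\ref{eq:main} says only that each inequality of Eq.~\ref{eq:quad} holds somewhere on $T(w)$. We need a point where all four hold. Let $O_a\subset T(w)$ be the open set on which the $a$-th inequality fails. These four sets are pairwise disjoint, since a common point of $O_a$ and $O_b$ would have $\theta^\dag(Q_a+Q_b)\theta>0$, contrary to Eq.~\ref{eq:pair}. The torus is connected. If the $O_a$ covered it, one of them would therefore be the whole torus, which Eq.~\ref{eq:main} forbids. Hence some point lies in none of them, and Eq.~\ref{eq:main} is sufficient.

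\textit{(iii) Convexity.} We show that
\begin{equation}\label{eq:sdp}
g_a(w)=\min\{\Tr[Q_aX]\;:\;X\ge0,\ X_{\alpha\alpha}=w_\alpha\},
\end{equation}
using the standard rank reduction of semidefinite programming~\cite{Pataki}. Take a minimizer $X=BB^\dag$ of least rank $q$, with $B$ of size $3\times q$, and suppose $q\ge2$. Hermitian $q\times q$ matrices form a real space of dimension $q^2>3$. So there is a Hermitian $Z\neq0$ for which $BZB^\dag$ has zero diagonal. The matrices $B(1+tZ)B^\dag$ are admissible for small $t$ of either sign, so minimality forces $\Tr[Q_aBZB^\dag]=0$. Now take $t=-1/z$, where $z$ is an eigenvalue of $Z$ of largest modulus. This gives a minimizer of lower rank, a contradiction. Thus $X=\theta\theta^\dag$, which proves Eq.~\ref{eq:sdp}. A convex combination of minimizers for $w$ and $w'$ is admissible for the same combination of $w$ and $w'$. Hence each $g_a$ is convex, and the derivation is complete.

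\medskip
We call $f_\alpha=w_\alpha/\sum_\beta w_\beta$ the flavor composition, and set $g=\max(g_1,g_2,g_3)$. Since $(Y_\nu Y_\nu^\dag)_{jj}=2M_j^2\sum_\alpha w_\alpha/v^2$, Result 1 gives the exact range of the Yukawa coupling at fixed composition:
\begin{equation}\label{eq:range}
\frac{2M_j}{v^2\,|g_0(f)|}\;\le\;(Y_\nu Y_\nu^\dag)_{jj}\;\le\;
\begin{cases}\dfrac{2M_j}{v^2\,g(f)}&\text{if }g(f)>0,\\[2mm] \infty&\text{if }g(f)\le0.\end{cases}
\end{equation}
Every finite value in this range is attained. The lower end is the flavor-dependent seesaw floor. Oscillation data also impose a ceiling, unless $f$ lies in the compact convex set
\begin{equation}
\cF=\{f:\ g_1(f)\le0,\ g_2(f)\le0,\ g_3(f)\le0\}.
\end{equation}

The ceiling can be very low. For pure electron mixing in NO one has $g\ge(2|U_{e1}|^2-1)/m_1$, and so $|V_{ej}|^2\le2.9\,m_1/M_j$. At $m_1=0.07$ eV and $M_j=100$ GeV this is $2\times10^{-12}$, about nine orders of magnitude below the precision limits.

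\subsection{Sum over the heavy neutrinos}

\noindent\textbf{Result 2.} \textit{For every $R$ and all Majorana phases, the composition $H_{\alpha\alpha}/\Tr H$ lies in $\cF$. Conversely, for every $f\in\cF$ and every value $\Tr H\ge\Sigma$, there is a model whose composition differs from $f$ by at most $\Sigma/\Tr H$ in each entry.}

\medskip
From Eq.~\ref{eq:RR},
\begin{equation}
\Tr[Q_iH]=2(R^\dag R)_{ii}-\Tr[R^\dag R]=-1-2(\cosh2\omega-1)\kappa_i^2<0 .
\end{equation}
Taking $X=H$ in Eq.~\ref{eq:sdp} proves the first statement.

For the converse, repeat step (ii) with the three disjoint sets $\theta^\dag Q_i\theta>0$. It gives a $\theta\in T(f)$ whose $x_i$ close a triangle. Hence there is a null unit vector $n$ with $|n_i|^2\propto x_i$. As in step (i), the Majorana phases can be chosen so that $\xi\propto\theta$. By Eq.~\ref{eq:trH}, varying $\omega$ gives every value $\Tr H\ge\Sigma$. By Eq.~\ref{eq:split}, the composition of $H$ is a mixture of $f$ with the composition of $\Delta$, and the latter has weight at most $\Sigma/\Tr H$. This proves the second statement.

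The composition of $\xi$ itself always lies in $\cF$, because $\xi^\dag Q_i\xi$ has the sign of $2|n_i|^2-1\le0$. It therefore ranges over exactly $\cF$.

Thus $\cF$ is the closure of the region that the scans explore at fixed $m_0$ and $\delta$. The outer bound holds at every $\omega$. Regions drawn for free $\delta$ are unions of these convex sets.

\subsection{Shape of the allowed region}

The corner $\alpha$ of the flavor triangle is the point $f_\alpha=1$. It is excluded from $\cF$ exactly when, for some $i$,
\begin{equation}\label{eq:corner}
(Q_i)_{\alpha\alpha}=\frac{|U_{\alpha i}|^2}{m_i}-\sum_{k\ne i}\frac{|U_{\alpha k}|^2}{m_k}>0 .
\end{equation}
This $i$ is unique by Eq.~\ref{eq:pair}.

\medskip
\noindent\textbf{Result 3.} \textit{(a) The complement of $\cF$ consists of caps attached to the excluded corners. Precisely, if $f\notin\cF$, there is an $\alpha$ such that every $f'$ with $f'_\beta/f'_\alpha\le f_\beta/f_\alpha$ for all $\beta$ also lies outside $\cF$.}

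\textit{(b) The largest value $F_\alpha$ of $f_\alpha$ on $\cF$ is $1$ if the corner $\alpha$ is allowed. Otherwise, with $i$ from Eq.~\ref{eq:corner},}
\begin{equation}\label{eq:F}
F_\alpha=\min_{0\le t<\min_{k\ne i}m_k}\Phi(t),\qquad
\Phi(t)=\frac{|U_{\alpha i}|^2m_i}{m_i+t}+\sum_{k\ne i}\frac{|U_{\alpha k}|^2m_k}{m_k-t}.
\end{equation}

\textit{(c) Let $\alpha,\beta,\gamma$ be distinct. The set $\cF$ meets the edge $f_\gamma=0$ in the non-empty segment}
\begin{equation}\label{eq:edge}
\rho_{\beta|\alpha}\le\sqrt{f_\beta/f_\alpha}\le1/\rho_{\alpha|\beta}.
\end{equation}
\textit{Here $\rho_{\beta|\alpha}=0$ if the corner $\alpha$ is allowed. Otherwise, with $Q=Q_i$ and $i$ from Eq.~\ref{eq:corner},}
\begin{equation}\label{eq:rho}
\rho_{\beta|\alpha}=\frac{Q_{\alpha\alpha}}{\sqrt D+\sqrt{D+Q_{\alpha\alpha}Q_{\beta\beta}}},\qquad
D=\frac{\sum_{k\ne i}m_k|U_{\gamma k}|^2-m_i|U_{\gamma i}|^2}{m_1m_2m_3}.
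\end{equation}

\medskip
For (a), let $g_i(f)>0$. Then the function
\[
\psi(\theta)=\sum_{k\ne i}\frac{m_i}{m_k}\left|\frac{u_k^\dag\theta}{u_i^\dag\theta}\right|^2
\]
is finite and smaller than one on $T(f)$. Since $u_i^\dag\theta$ never vanishes there, one of the three lengths $|U_{\alpha i}|\sqrt{f_\alpha}$ exceeds the sum of the other two. Fix that $\alpha$. Then $u_i^\dag\theta$ is also non-zero on the polydisc $\theta_\alpha=\sqrt{f_\alpha}$, $|\theta_\beta|\le\sqrt{f_\beta}$ $(\beta\ne\alpha)$. On this polydisc $\psi$ is a sum of squared moduli of holomorphic functions. The maximum principle, applied to each variable in turn, gives $\psi<1$ throughout. Hence $g_i(f')>0$ for all the stated $f'$.

For (b), the matrix $1+tQ_i$ is positive definite in the stated range of $t$, and $\Phi(t)=[(1+tQ_i)^{-1}]_{\alpha\alpha}$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
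|\theta_\alpha|^2\le\Phi(t)\,\big(\theta^\dag\theta+t\,\theta^\dag Q_i\theta\big).
\end{equation}
For $f\in\cF$ some $\theta\in T(f)$ has $\theta^\dag Q_i\theta\le0$, so $f_\alpha\le\Phi(t)$. To see that the bound is reached, note that $\Phi'(0)=-(Q_i)_{\alpha\alpha}<0$ and that $\Phi$ diverges at the upper end of the range. It therefore has an interior minimum $t_*$. Let $\theta$ be the $\alpha$-th column of $(1+t_*Q_i)^{-1}$. Then $\theta^\dag Q_i\theta=-\Phi'(t_*)=0$ and $\theta^\dag\theta=\theta_\alpha=\Phi(t_*)$, so $f_\alpha=\Phi(t_*)$. By Eq.~\ref{eq:pair}, $\theta^\dag Q_k\theta\le0$ for the other two $k$ as well. Hence this composition belongs to $\cF$.

For (c), on the edge and with $Q=Q_i$,
\begin{equation}
g_i=Q_{\alpha\alpha}f_\alpha+Q_{\beta\beta}f_\beta-2|Q_{\alpha\beta}|\sqrt{f_\alpha f_\beta}.
\end{equation}
This can be positive only if a diagonal entry is positive, say $Q_{\alpha\alpha}>0$. The matrix $Q$ is negative definite on a two-dimensional subspace, which must meet the $(\alpha,\beta)$ plane. The $2\times2$ block is therefore indefinite, and $D=|Q_{\alpha\beta}|^2-Q_{\alpha\alpha}Q_{\beta\beta}$ is positive. Cramer's rule gives $D=-\det Q\,(Q^{-1})_{\gamma\gamma}$, which is the expression in Eq.~\ref{eq:rho}. The smallest positive root of $g_i$ in the variable $\sqrt{f_\beta/f_\alpha}$ is $\rho_{\beta|\alpha}$. A second positive root exists only if $Q_{\beta\beta}>0$, and it is then $1/\rho_{\alpha|\beta}$.

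It remains to check that the segment is non-empty. The null condition on $n\propto m^{-1/2}U^\dag\theta$ reads
\begin{equation}\label{eq:null}
\theta^TU^*m^{-1}U^\dag\theta=0 .
\end{equation}
At $\theta_\gamma=0$ this is one homogeneous quadratic equation in two complex variables, so it has a non-zero solution. This completes the derivation.

\medskip
Eqs.~\ref{eq:quad} and \ref{eq:CS} also make the ceiling explicit. A heavy neutrino with $f_\alpha>F_\alpha$ obeys
\begin{equation}
\sum_\beta|V_{\beta j}|^2\le\frac{F_\alpha}{f_\alpha-F_\alpha}\,\frac{t_*}{M_j}.
\end{equation}

A simple bound on $F_\alpha$ follows from Eq.~\ref{eq:F}. Let $l$ label the lightest neutrino, let $m'$ be the next mass, and put $p=|U_{\alpha l}|^2$. If $pm'>(1-p)m_0$, then Eq.~\ref{eq:corner} holds with $i=l$, and $\Phi\le pm_0/(m_0+t)+(1-p)m'/(m'-t)$. Minimizing over $t$ gives
\begin{equation}\label{eq:simple}
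1-F_\alpha\;\ge\;\frac{\big(\sqrt{p\,m'}-\sqrt{(1-p)\,m_0}\big)^2}{m_0+m'} .
\end{equation}
The right side increases with $p$ and decreases with $m_0/m'$. We draw three consequences.

\begin{itemize}
\item In NO, $f_e\le\frac12+|U_{e1}|\sqrt{1-|U_{e1}|^2}<0.97$ on $\cF$, for every $m_0$, $\theta_{23}$ and $\delta$.
\item In IO with $0.4\le s_{23}^2\le0.6$, one has $p\ge0.39$ for both $\mu$ and $\tau$. These two corners are then excluded for $m_0<40$ meV and any $\delta$. The cosmological limit $\Sigma<0.12$ eV~\cite{Planck} implies $m_0<16$ meV, and hence $f_e+f_\mu\ge0.027$.
\item In IO, Eq.~\ref{eq:corner} allows the electron corner only for $1.1\text{ meV}\lesssim m_0\lesssim2.9$ meV, where the other two corners are excluded. So in neither ordering, and for no $m_0$, is $\cF$ the whole triangle.
\end{itemize}

For $m_0=0$ the component $r_l$ drops out of $\theta$ and can always be chosen so that $r^Tr=1$. The only condition left is $u_l^\dag\theta=0$. The allowed compositions are those for which the lengths $|U_{\alpha l}|\sqrt{f_\alpha}$ close a triangle. They fill an ellipse inscribed in the flavor triangle, with $F_\alpha=1-|U_{\alpha l}|^2$. This explains why the scan of Ref.~\cite{DGKW} finds a larger region at $m_0=0$ than the model with two heavy neutrinos allows. Table~\ref{tab} lists values for several masses.

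\begin{table}[t]
\begin{tabular}{|c|c||c|c|c|c|}
\hline
Ordering & $m_0$ [meV] & $F_e$ & $F_\mu=F_\tau$ & $f_e$ at $f_\mu=0$ & $f_\mu$ at $f_e=0$\\
\hline\hline
NO & 0 & 0.33 & 0.84 & 0.19 & 0.50\\
 & 1 & 0.64 & 0.97 & 0.03--0.48 & 0.20--0.80\\
 & 5 & 0.88 & 1 & 0--0.79 & 0--1\\
 & 15 & 0.95 & 1 & 0--0.91 & 0--1\\
 & 70 & 0.97 & 1 & 0--0.94 & 0--1\\
\hline
IO & 0 & 0.98 & 0.51 & 0.96 & 0.50\\
 & 1 & 0.9999 & 0.65 & 0.84--0.9999 & 0.36--0.64\\
 & 5 & 0.998 & 0.80 & 0.64--0.997 & 0.21--0.79\\
 & 15 & 0.98 & 0.92 & 0.35--0.97 & 0.08--0.92\\
 & 70 & 0.97 & 0.998 & 0.02--0.95 & 0.002--0.998\\
\hline
\end{tabular}
\caption{Largest flavor fractions, and the two segments on which $\mu\to e\gamma$ is suppressed. The entries are rounded values of Eqs.~\ref{eq:F} and \ref{eq:rho} at the reference point. The column $F_e$ does not depend on $\theta_{23}$ or $\delta$.}
\label{tab}
\end{table}

\section{Metastability bound}\label{sec:meta}

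From here on the heavy neutrinos have a common mass $M_R$, as in Ref.~\cite{BKKM}. We neglect the charged lepton Yukawa couplings. The running of the Higgs self-coupling then depends on $Y_\nu$ only through the eigenvalues of $Y_\nu^\dag Y_\nu$. By Eq.~\ref{eq:split}, the two smaller eigenvalues together make up a fraction of the trace no larger than
\begin{equation}
\epsilon=\frac{\Sigma}{\Tr H}=\frac{2M_R\,\Sigma}{v^2\,\Tr[Y_\nu^\dag Y_\nu]} .
\end{equation}
For $M_R\le1$ TeV, $\Sigma\le0.25$ eV and $\Tr[Y_\nu^\dag Y_\nu]\ge0.1$, this is below $10^{-10}$.

To this accuracy the running involves a single coupling, as expected from Ref.~\cite{KS}. The metastability bound therefore depends neither on the direction of $n$ nor on the phases. Existing evaluations~\cite{BKKM,CS} apply unchanged throughout $\cF$, and we do not repeat them.

\section{Lepton flavor violation bound}\label{sec:lfv}

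The radiative decay rates are~\cite{Tommasini,BKKM}
\begin{gather}
\text{Br}(\ell_\alpha\to\ell_\beta\gamma)=\frac{3\alpha_{em}}{8\pi}\,G^2\,|S_{\alpha\beta}|^2\,\text{Br}(\ell_\alpha\to\ell_\beta\nu\bar\nu),\\
G=\frac{x(1-6x+3x^2+2x^3-6x^2\ln x)}{2(1-x)^4},\qquad x=\frac{M_R^2}{m_W^2}.
\end{gather}
The limits $1.5\times10^{-13}$ on $\mu\to e\gamma$~\cite{MEG}, $3.3\times10^{-8}$ on $\tau\to e\gamma$ and $4.2\times10^{-8}$ on $\tau\to\mu\gamma$~\cite{Blennow} translate into $|S_{\alpha\beta}|\le b_{\alpha\beta}$, with
\begin{equation}
b_{e\mu}=1.3\times10^{-5}/G,\qquad b_{e\tau}=0.0146/G,\qquad b_{\mu\tau}=0.0166/G .
\end{equation}

Put $\theta=\xi/\sqrt{M_R}$ and let $f$ be its composition. Eq.~\ref{eq:split} gives
\begin{equation}\label{eq:rank1}
|S_{\alpha\beta}|=\theta^\dag\theta\,\sqrt{f_\alpha f_\beta},\qquad \Tr\,S=\theta^\dag\theta ,
\end{equation}
each with an absolute error of at most $\Sigma/M_R$. This error is below $3\times10^{-12}$ for $M_R\ge100$ GeV and $\Sigma\le0.25$ eV, and we drop it. By Sec.~\ref{sec:osc}, $f$ ranges over all of $\cF$ and $\theta^\dag\theta$ is arbitrary. The best bound from these decays that holds for all $R$ and all Majorana phases is therefore
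\begin{equation}\label{eq:B}
\Tr[Y_\nu^\dag Y_\nu]\le\frac{2M_R^2}{v^2}\,\cB,\qquad
\cB=\sup_{f\in\cF}\ \min_{\alpha\ne\beta}\frac{b_{\alpha\beta}}{\sqrt{f_\alpha f_\beta}} .
\end{equation}

\noindent\textbf{Result 4.} \textit{The decay $\mu\to e\gamma$ alone never bounds the Yukawa norm. The three radiative decays together do so if and only if Eq.~\ref{eq:corner} excludes all three corners. In that case}
\begin{gather}
\cB\le\max_\alpha\left[\frac{b_{\alpha\beta}^2+b_{\alpha\gamma}^2}{\min\{2/9,\;F_\alpha(1-F_\alpha)\}}\right]^{1/2},\label{eq:Bup}\\
\lim_{b_{e\mu}\to0}\cB=\max_{\ell=e,\mu}\ \max_{\rho\in\{\rho_{\ell|\tau},\,\rho_{\tau|\ell}\}}b_{\ell\tau}\left(\rho+\frac1\rho\right).\label{eq:B0}
\end{gather}

\medskip
The first statement holds because Eq.~\ref{eq:null} has a solution with $\theta_\mu=0$, for any value of the Majorana phases. If a corner belongs to $\cF$, all three products $f_\alpha f_\beta$ vanish there and $\cB=\infty$.

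Suppose instead that all corners are excluded, and let $f_\alpha$ be the largest fraction. Then $1/3\le f_\alpha\le F_\alpha<1$. Also, by Eq.~\ref{eq:rank1},
\[
|S_{\alpha\beta}|^2+|S_{\alpha\gamma}|^2=(\Tr\,S)^2f_\alpha(1-f_\alpha).
\]
The concave function $f_\alpha(1-f_\alpha)$ is smallest at an end of the interval, which gives Eq.~\ref{eq:Bup}.

The pairs $(f,\Tr\,S)$ that satisfy the three limits thus form a compact set. As $b_{e\mu}\to0$ these sets decrease to the one with $b_{e\mu}=0$, and the maxima of $\Tr\,S$ converge. In the limit a non-zero $\Tr\,S$ requires $f_e=0$ or $f_\mu=0$. On these edges $1/\sqrt{f_\ell f_\tau}=\rho+1/\rho$, with $\rho=\sqrt{f_\ell/f_\tau}$. This convex function is largest at an end of the segment in Eq.~\ref{eq:edge}, which proves Eq.~\ref{eq:B0}.

\medskip
The limit in Eq.~\ref{eq:B0} is the relevant one, since $b_{e\mu}/b_{\ell\tau}\sim10^{-3}$. At the reference point it gives $0.037/G$ for NO with $m_0=0$, and $0.09/G$ for IO with $m_0=15$ meV. These bounds hold for all Majorana phases, which no $\mu\to e\gamma$ bound does. They are weaker than the global-fit limits $\Tr\,S<3.8\times10^{-3}$ (NO) and $3.0\times10^{-3}$ (IO) at 95\% CL~\cite{Blennow}.

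The stronger effect of LFV is on the composition,
\begin{equation}\label{eq:fefmu}
f_ef_\mu\le\big(b_{e\mu}/\Tr\,S\big)^2 .
\end{equation}
For $M_R=150$ GeV, where $G=0.47$, and $\Tr\,S=10^{-3}$, the right side is $8\times10^{-4}$. A model with mixing of this size must lie close to one of the two segments in Table~\ref{tab}.

We can also identify the special phases found in Ref.~\cite{BKKM}. For $|n_i|^2=1/3$, the component $\theta_\alpha$ can vanish exactly when the lengths $\sqrt{m_i}\,|U_{\alpha i}|$ close a triangle. At $m_0=0.07$ eV and the reference point they do so for the muon but not for the electron. The phases that remove the $\mu\to e\gamma$ bound are thus the zeros of $\theta_\mu$.

\section{Neutrinoless double beta decay}\label{sec:bb}

For degenerate heavy neutrinos at the electroweak scale, their contribution to this decay is negligible~\cite{BKKM}. The rate is set by $m_{\beta\beta}=|z^Tz|$, where $z_i=U_{ei}\sqrt{m_i}$. Let $h=\sum_i|U_{ei}|^2m_i$, and let $s$ be the sum of the two smallest light masses.

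\medskip
\noindent\textbf{Result 5.} \textit{For every $R$, the fraction $f_e=H_{ee}/\Tr H$ obeys}
\begin{equation}\label{eq:bb}
s\,f_e\le h+\sqrt{h^2-m_{\beta\beta}^2}.
\end{equation}
\textit{For equal light masses the bound cannot be improved.}

\medskip
Put $A=z^Tn$, $B=z^T\bar n$ and $C=z^T\kappa$. Completeness of the basis $(n,\bar n,\kappa)$ gives
\[
h=|A|^2+|B|^2+|C|^2,\qquad z^Tz=2AB+C^2 .
\]
Hence $2|AB|-|C|^2\le m_{\beta\beta}\le2|AB|+|C|^2$, or equivalently $(|A|\pm|B|)^2\le h\pm m_{\beta\beta}$. Multiplying these two inequalities gives $|A|^2-|B|^2\le\sqrt{h^2-m_{\beta\beta}^2}$. From Eq.~\ref{eq:RR},
\begin{align}
H_{ee}&=\cosh2\omega\,(|A|^2+|B|^2)+\sinh2\omega\,(|A|^2-|B|^2)+|C|^2\nonumber\\
&\le\cosh2\omega\,\Big(h+\sqrt{h^2-m_{\beta\beta}^2}\Big).
\end{align}
Eq.~\ref{eq:trH} gives $\Tr H\ge s\cosh2\omega$, and Eq.~\ref{eq:bb} follows. For equal light masses, equality is approached as $\omega\to\infty$ if $\kappa$ is orthogonal to $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$, and $n$ is oriented so that $|A|\ge|B|$.

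\medskip
When $sf_e\ge h$, the result reads $m_{\beta\beta}^2\le sf_e(2h-sf_e)$. With two heavy neutrinos and large mixing, a relation of this form is an equality, with $s$ the sum of the two non-zero masses~\cite{DKL}. With three there is no such equality, but the bound above survives. For NO with $m_0=0.07$ eV, a measurement of $f_e\ge0.9$ would require $m_{\beta\beta}\le43$ meV, compared with the general maximum of about $71$ meV.

\section{Signatures at the LHC}\label{sec:lhc}

At large mixing the heavy states act as one pseudo-Dirac neutrino with mixing vector $\theta$. We use the narrow-width approximation and neglect lepton masses. Let $\sigma_0$ be the cross section of $pp\to\ell N$ for unit mixing, and $B_W$ the total branching ratio into $\ell W$. Both depend only on $M_R$ at a given collider energy. Production scales with $|\theta_\alpha|^2$, and the decay into flavor $\beta$ has branching ratio $B_Wf_\beta$. Therefore
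\begin{equation}
\sigma_{\alpha\beta}\equiv\sigma(pp\to\ell_\alpha^\pm\ell_\beta^\mp W^\pm)=\sigma_0B_W\,(\Tr\,S)\,f_\alpha f_\beta .
\end{equation}
A leptonic $W$ decay then gives the tri-lepton final state. Summing over $\alpha,\beta\in\{e,\mu\}$ and using Results 2 and 3, the rate before cuts obeys
\begin{equation}\label{eq:lhc}
\sigma_{\rm light}\;\ge\;\sigma_0B_W\,\frac{v^2\,\Tr[Y_\nu^\dag Y_\nu]}{2M_R^2}\,(1-F_\tau)^2 .
\end{equation}
The minimum is attained, to the accuracy of Eq.~\ref{eq:rank1}. When $F_\tau<1$, an upper limit on $\sigma_{\rm light}$ therefore bounds the Yukawa norm for all $R$ and all Majorana phases.

For IO, any $\delta$ and $0.4\le s_{23}^2\le0.6$, Eq.~\ref{eq:simple} gives
\begin{equation}
(1-F_\tau)^2\ge0.15,\quad0.066,\quad0.016,\quad7\times10^{-4}\qquad\text{for}\qquad m_0=0,\ 1,\ 5,\ 16\text{ meV}.
\end{equation}
For NO at the reference point, the $\tau$ corner first opens at $m_0\simeq3.5$ meV. It is also open at the value $m_0=0.07$ eV used in Ref.~\cite{BKKM}. There the signal can be absent at any Yukawa norm, so searches with prompt electrons and muons alone cannot exclude the model.

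The flavor pattern of the signal is restricted too. By Eq.~\ref{eq:fefmu},
\begin{equation}
\min(\sigma_{ee},\sigma_{\mu\mu})\le\sigma_{e\mu}\le\sigma_0B_W\,b_{e\mu}^2/\Tr\,S .
\end{equation}
For $\Tr\,S\gg b_{e\mu}$, a large signal in this channel can involve electrons or muons, but not both.

This affects the benchmark of Ref.~\cite{BKKM}. The high-mass branching ratios quoted there are about $18\%$, $10\%$ and $22\%$ for $We$, $W\mu$ and $W\tau$, which correspond to $f_ef_\mu\simeq0.07$. With the values $\omega=11.9$ and $m_0=0.07$ eV of that paper, $M_R=400$ GeV gives $\Tr\,S\simeq3.8\times10^{-3}$ and $G=0.79$. The $\mu\to e\gamma$ limit of $5.7\times10^{-13}$ used there then requires $f_ef_\mu<8\times10^{-5}$. These two numbers are incompatible. Estimates of the LHC reach at such large mixing should instead use compositions on the segments of Eq.~\ref{eq:edge}.

\section{Conclusion}\label{sec:concl}

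We have determined which flavor mixings of a heavy neutrino are compatible with oscillation data in the seesaw model with three singlets. The four conditions of Eq.~\ref{eq:main} are necessary and sufficient for any spectrum, and they fix the exact range of the Yukawa coupling at each flavor composition. Large couplings are confined to a convex region $\cF$, which also contains the summed composition for every $R$. It is the flavor triangle with at most three corner caps removed, and at least one cap is always present. Its extreme fractions and its edges follow from Eqs.~\ref{eq:F} and \ref{eq:rho} without a scan.

For degenerate heavy neutrinos, the metastability bound is the same throughout $\cF$. The decay $\mu\to e\gamma$ pushes large couplings toward two explicit segments. The radiative decays together bound the Yukawa norm exactly when all three corners are excluded, although this bound is at present weaker than the one from precision data. A large electron fraction limits $m_{\beta\beta}$. Finally, in inverted ordering with $\Sigma<0.12$ eV, a non-zero fraction of the LHC signal always appears in electron and muon channels. Turning this minimal rate into a luminosity requirement needs a detector simulation, which we have not performed.

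\begin{thebibliography}{99}
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B \textbf{618}, 171 (2001), arXiv:hep-ph/0103065.
\bibitem{BKKM} G.~Bambhaniya, S.~Khan, P.~Konar and T.~Mondal, \textit{Constraints on a seesaw model leading to Quasi-Degenerate neutrinos and signatures at the LHC}, arXiv:1411.6866.
\bibitem{KS} J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D \textbf{76}, 073005 (2007), arXiv:0705.3221.
\bibitem{FM} E.~Fern\'andez-Mart\'inez, J.~Hern\'andez-Garc\'ia, J.~L\'opez-Pav\'on and M.~Lucente, \textit{Loop level constraints on Seesaw neutrino mixing}, arXiv:1508.03051.
\bibitem{Blennow} M.~Blennow, E.~Fern\'andez-Mart\'inez, J.~Hern\'andez-Garc\'ia, J.~L\'opez-Pav\'on, X.~Marcano and D.~Naredo-Tuero, \textit{Bounds on lepton non-unitarity and heavy neutrino mixing}, arXiv:2306.01040, Tables 3 and 5. Their $\eta$ equals $S/2$.
\bibitem{GAMBIT} M.~Chrzaszcz et al., \textit{A frequentist analysis of three right-handed neutrinos with GAMBIT}, arXiv:1908.02302.
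\bibitem{Krasnov} I.~Krasnov, \textit{HNL see-saw: lower mixing limit and pseudodegenerate state}, arXiv:2307.01190.
\bibitem{DGKW} M.~Drewes, Y.~Georis, J.~Klari\'c and A.~Wendels, \textit{On the collider-testability of the type-I seesaw model with 3 right-handed neutrinos}, arXiv:2407.13620.
\bibitem{GKP} A.~Granelli, J.~Klari\'c and S.~T.~Petcov, \textit{Dirac-Phase CP-Violation in the Low-Scale Type-I Seesaw with Three Right-Handed Neutrinos}, arXiv:2605.31454.
\bibitem{Drewes} M.~Drewes, \textit{On the Minimal Mixing of Heavy Neutrinos}, arXiv:1904.11959.
\bibitem{Mult} \textit{Testing Heavy-Neutrino Multiplicity with Grouped Flavour Strengths in the Type-I Seesaw}, arXiv:2612.38394.
\bibitem{LMP} J.~L\'opez-Pav\'on, E.~Molinaro and S.~T.~Petcov, arXiv:1506.05296.
\bibitem{PPY} S.~Pascoli, S.~T.~Petcov and C.~E.~Yaguna, Phys. Lett. B \textbf{564}, 241 (2003), arXiv:hep-ph/0301095.
\bibitem{Pataki} A.~I.~Barvinok, Discrete Comput. Geom. \textbf{13}, 189 (1995); G.~Pataki, Math. Oper. Res. \textbf{23}, 339 (1998).
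\bibitem{Planck} N.~Aghanim et al. (Planck), Astron. Astrophys. \textbf{641}, A6 (2020), arXiv:1807.06209.
\bibitem{CS} G.~Chauhan and T.~Steingasser, \textit{Gravity-improved metastability bounds for the Type-I Seesaw Mechanism}, arXiv:2304.08542.
\bibitem{Tommasini} D.~Tommasini, G.~Barenboim, J.~Bernab\'eu and C.~Jarlskog, Nucl. Phys. B \textbf{444}, 451 (1995), arXiv:hep-ph/9503228.
\bibitem{MEG} MEG II Collaboration, \textit{New limit on the $\mu^+\to e^+\gamma$ decay with the MEG II experiment}, arXiv:2504.15711.
\bibitem{DKL} M.~Drewes, J.~Klari\'c and J.~L\'opez-Pav\'on, \textit{New Benchmark Models for Heavy Neutral Lepton Searches}, arXiv:2207.02742.
\end{thebibliography}

\end{document}
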